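\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hd}{\dim_{\mathcal H}}
\newcommand{\fd}{\dim_{\mathrm F}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hF}{\mathbf{F}}
\newcommand{\hK}{\mathbf{K}}
\newcommand{\Seq}{\mathcal{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
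\newcommand{\eps}{\varepsilon}

\title{The complexity of Hausdorff and Fourier dimension\\ inside a closed set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conditions $\dim(A)>p$, $\dim(A)\ge q$ and ``$A$ is Salem'', where $\dim$ is the Hausdorff or the Fourier dimension and $A$ ranges over the closed subsets of a closed set $X\subset\R^d$. For $X=[0,1]^d$ and $X=\R^d$ we extend the lightface completeness theorem of Marcone and Valenti to the whole range of dimensions, and characterize the thresholds for which it holds. We then determine the boldface complexity of the three conditions for every $X$. Below the dimension of $X$, the lightface results on Fourier dimension hold in every computable $X$, whereas those on Hausdorff dimension can fail. The proofs rest on an optimal version of Besicovitch's subset theorem for the two dimensions jointly. In particular, a closed Salem set has Salem subsets of all smaller dimensions.
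\end{abstract}

\tableofcontents

\section{Introduction}

The Hausdorff dimension of a closed set $A\subset\R^d$ records how fast the Fourier transform of a measure on $A$ can decay in quadratic mean. Asking for pointwise decay gives the Fourier dimension. Thus $\fd(A)\le\hd(A)$, and the sets for which equality holds are named after Salem. Deterministic Salem sets of fractional dimension were found by Kaufman \cite{Kau81} on the line and by Fraser and Hambrook \cite{FH} in $\R^d$. Further constructions have recently appeared in \cite{LSX,FWZ}.

Marcone and Valenti \cite{MV1} proved that, for closed subsets of $[0,1]^d$ or $\R^d$ and for either dimension, the condition $\dim(A)>p$ is $\bSigma^0_2$-complete, while $\dim(A)\ge q$ and ``$A$ is Salem'' are $\bPi^0_3$-complete. In \cite{MV2} they obtained lightface versions by making Kaufman's construction effective and rotating the resulting sets. This method reaches the thresholds $p\in[d-1,d)$ and the computable $q\in(d-1,d]$ \cite[Thm.~6.11]{MV2}. Their upper bounds hold for all thresholds and inside any ambient set. It is therefore natural to ask for matching lower bounds in the same generality.

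For a general ambient set $X$ this is first of all a geometric problem. If the dimensions of the closed subsets of $X$ omitted an interval $(q-\eps,q)$, the condition $\dim(A)\ge q$ would be $\bSigma^0_2$. For the Hausdorff dimension such gaps are excluded by a theorem of Besicovitch \cite{Bes}, whose effective content is studied in \cite{KR,GR}. For the Fourier dimension we know only of results on special sets, such as Kaufman's Salem subsets of planar curves with positive curvature \cite{Kau76}. We prove that if $\fd(X)=a$ and $\hd(X)=b>0$, then every pair $(s,t)$ with
\[ 0\le t\le b,\qquad 0\le s\le \frac ab\, t \]
is the pair of Fourier and Hausdorff dimensions of a closed subset of $X$ (Theorem~\ref{thm:subsets}). For each $(a,b)$ there is an $X$ in which no other pair occurs (Theorem~\ref{thm:sharp}).

After the preliminaries of Section~\ref{sec:background}, these geometric results are proved in Sections~\ref{sec:holes} and~\ref{sec:thinning}. In Section~\ref{sec:euclid} we compute, from two sequences of rationals, a compact set whose two dimensions are prescribed by their lower limits (Theorem~\ref{thm:realization}). For the Hausdorff dimension alone, in the Cantor space, such sets were built by Staiger \cite{Sta}. Section~\ref{sec:ambient} deals with arbitrary ambient sets. The following table summarizes the main results (Theorems~\ref{thm:euclid}, \ref{thm:bold} and~\ref{thm:salem}) on families of closed sets $A\subset X$, where $0\le p<\dim(X)$ and $0<q\le\dim(X)$.
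\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
 & every closed $X\subset\R^d$ & $X=[0,1]^d$ or $X=\R^d$\\
\hline
$\dim(A)>p$ & $\bSigma^0_2$-complete & $\Sigma^0_2$-complete iff $p$ is right-$\Sigma^0_2$\\
$\dim(A)\ge q$ & $\bPi^0_3$-complete & $\Pi^0_3$-complete iff $q$ is left-$\Sigma^0_2$\\
$A$ is Salem & trivial, $\bPi^0_2$- or $\bPi^0_3$-complete & $\Pi^0_3$-complete, by \cite{MV2}\\
\hline
\end{tabular}
\end{center}
Being Salem is $\bPi^0_3$-complete exactly when $X$ has a closed Salem subset of positive dimension. For the Fourier dimension, the first two entries of the last column remain true in every computable $X$ when $p,q<\fd(X)$ (Theorem~\ref{thm:light}). Counterexamples show that the lightface results in this generality extend neither to $q=\fd(X)$, nor to the Hausdorff dimension, nor to Salem sets. Section~\ref{sec:weihrauch} draws a consequence for Weihrauch degrees.

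\section{Background}\label{sec:background}

Throughout, $\dim$ stands for either $\hd$ or $\fd$, and $\dim(\emptyset)=0$. Open and closed balls are written $B(x,r)$ and $\overline B(x,r)$. The symbol $\lesssim$ denotes an inequality up to a constant factor.

\subsection{Hausdorff and Fourier dimension}

Measures are finite, positive and Borel. We write
\[ \jb\xi:=1+|\xi|,\qquad \wh\mu(\xi):=\int e^{-2\pi i\xi\cdot x}\,d\mu(x),\qquad \|\mu\|_u:=\sup_\xi\jb\xi^{u/2}|\wh\mu(\xi)|, \]
and use the same notation for signed measures and integrable functions. For closed $A$, $\fd(A)$ is the supremum of the $u\in[0,d]$ such that $\|\mu\|_u<\infty$ for some nonzero measure $\mu$ on $A$. For compact $K$ and $w>0$, let $\kappa^w(K)$ be the infimum of $\sum r_i^w$ over the finite covers of $K$ by balls $B(x_i,r_i)$. Both dimensions are invariant under similarities. We also need the following standard facts.
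\begin{itemize}
\item[(F1)] If $\|\mu\|_u<\infty$, $u\le d$ and $\mu(A)>0$, then $\hd(A)\ge u$ \cite[Chap.~8 and 12]{Mat}.
\item[(F2)] If $\|\mu\|_u<\infty$ and $0\le f\in C_c^\infty(\R^d)$, then $\|f\mu\|_u<\infty$ \cite[Lem.~1]{EPS}. So compactly supported measures suffice in the definition of $\fd$.
\item[(F3)] If a closed set $A$ is a countable union of closed sets $A_n$, then $\dim(A)=\sup_n\dim(A_n)$ \cite[Prop.~5]{EPS}. In particular, closed sets that differ by a countable set have equal dimensions.
\item[(F4)] If $A$ is closed and $0<t<\hd(A)$, some compact $K\subset A$ has $0<\mathcal H^t(K)<\infty$ \cite{Bes}.
\item[(F5)] If $\kappa^{w_j}(K_j)<2^{-j}$ for all $j$, then $\hd(\bigcap_jK_j)\le\liminf_j w_j$.
\item[(F6)] If the measures $\mu_j$ have decreasing compact supports and $\sum_j\|\mu_{j+1}-\mu_j\|_0<\infty$, they converge weakly to a measure $\nu$ on $\bigcap_j\spt\mu_j$, and $\|\nu-\mu_n\|_v\le\sum_{j\ge n}\|\mu_{j+1}-\mu_j\|_v$ for all $n,v$.
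\end{itemize}

\begin{lemma}\label{lem:local}
Fix one of the two dimensions.
\begin{enumerate}
\item Every nonempty compact $A$ has a \emph{full point}, i.e.\ some $z\in A$ with $\dim(A\cap\overline B(z,r))=\dim(A)$ for all $r>0$.
\item If the $A_n$ are nonempty compact subsets of a closed set $X$ and $s\ge\dim(A_n)\to s$, then there is a closed $B\subset X$ with $\dim(B)=s$ and at most one point outside $\bigcup_nA_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), bisect repeatedly, using (F3) to keep a closed cube in which $A$ is nonempty and has full dimension. For (2), let $z_n$ be a full point of $A_n$. Pass to a subsequence along which $z_n$ converges or tends to infinity, and let $B$ be the closure of $\bigcup_n(A_n\cap\overline B(z_n,2^{-n}))$.
\end{proof}

\subsection{Hyperspaces and representations}

For closed $X\subset\R^d$, let $\hF(X)$ be the space of closed subsets of $X$ with the Fell topology. When $X$ is compact this is the usual hyperspace $\hK(X)$. A \emph{negative name} of a closed set lists rational open balls whose union is its complement. A \emph{full name} also lists all the rational open balls that meet the set. The set is \emph{co-c.e.} (resp.\ \emph{computable}) if it has a computable negative (resp.\ full) name.

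We represent $\hF(X)$ by full names and give it the lightface pointclasses inherited from $\hF(\R^d)$, for which see \cite{MV2}. Hardness refers to computable reductions from $\N^\N$ into $\hF(X)$ for lightface classes, and to continuous ones for boldface classes. The sets
\[ Q_2:=\{x\in2^\N:(\forall^\infty m)\,x(m)=0\},\qquad P_3:=\{x\in2^{\N\times\N}:(\forall k)(\forall^\infty m)\,x(k,m)=0\} \]
are complete for $\Sigma^0_2$ and $\Pi^0_3$ respectively, in both senses. All our upper bounds come from the next result.

\begin{theorem}[{\cite[Prop.~6.10]{MV2}}]\label{thm:upper}
On $\hF(\R^d)\times[0,d]$, the relation $\dim(A)>p$ is $\Sigma^0_2$ and the relation $\dim(A)\ge p$ is $\Pi^0_3$. The Salem sets form a $\Pi^0_3$ subset of $\hF(\R^d)$.
\end{theorem}

In \cite[Lem.~6.4]{MV2}, positive information is gained by adding countably many points to a set. This can always be done.

\begin{lemma}\label{lem:completion}
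From a full name of a nonempty closed $X$ and a negative name of a closed $A\subset X$ one can compute a full name of a closed $A^*$ such that $A\subset A^*\subset X$ and $A^*\setminus A$ is countable.
\end{lemma}
\begin{proof}
If the name of $A$ lists the balls $B_i$, then $\rho(x):=\sum_i2^{-i-1}\min\{1,\dist(x,\R^d\setminus B_i)\}$ is $1$-Lipschitz with zero set $A$. The name of $X$ yields a dense sequence in $X$, and then finite lists $E_n\subset X$ such that the balls $B(y,2^{-n})$, $y\in E_n$, cover $X\cap\overline B(0,n)$. Compute a sublist $D_n$ containing every $y\in E_n$ with $\rho(y)\le2^{-n}$ and none with $\rho(y)\ge2^{1-n}$. Put $A^*:=A\cup\bigcup_nD_n$. The set $\bigcup_nD_n$ is dense in $A^*$, which gives the positive information. The complement of $A^*$ is $\bigcup_n(\{\rho>2^{1-n}\}\setminus\bigcup_{m\le n}D_m)$, which is effectively open in the given names.
\end{proof}

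\subsection{Lower limits}

Let $\Seq:=(\Q\cap[0,d])^\N$, identified with $\N^\N$, and put $\ell(\bs):=\liminf_js_j$ for $\bs=(s_j)_j\in\Seq$. A real $q$ is \emph{left-$\Sigma^0_n$} if $\{r\in\Q:r<q\}$ is $\Sigma^0_n$, and \emph{right-$\Sigma^0_n$} if $\{r\in\Q:r>q\}$ is $\Sigma^0_n$. The left-$\Sigma^0_2$ reals are the lower limits of computable sequences of rationals \cite{ZW}. We need the uniform version of this fact.

\begin{lemma}\label{lem:liminf}
Let $D\subset\N^\N$ and $\theta\colon D\to[0,d]$. If $r<\theta(x)$ is a $\Sigma^0_2$ relation of $x\in D$ and $r\in\Q\cap[0,d]$, then $\theta=\ell\circ F$ for some computable $F\colon D\to\Seq$.
\end{lemma}
\begin{proof}
Write the relation as $(\exists n)(\forall j)P(x,r,n,j)$ with $P$ decidable, and list all pairs $(r_i,n_i)$. Say that $i$ \emph{dies} at the least stage $j$ at which $P(x,r_i,n_i,j)$ fails. Let $i_j$ be the least $i\le j$ that dies at stage $j$, or $j$ if there is none. Let $s_j$ be the largest $r_i$ with $i<i_j$ and $i$ alive after stage $j$, or $0$ if there is none. Since $i_j\to\infty$, we have $\ell(\bs)\ge\theta(x)$. Infinitely many $j$ satisfy $i_j\le i_k$ for all $k>j$. At such a stage the surviving $i<i_j$ never die, so $s_j\le\theta(x)$.
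\end{proof}

\begin{corollary}\label{cor:reductions}
\begin{enumerate}
\item For rational $r\in(0,d]$ there is a computable $F\colon2^\N\to\Seq$ with $\ell(F(x))=r$ on $Q_2$ and $\ell(F(x))=0$ off $Q_2$.
\item For $q\in(0,d]$ there is a continuous $F\colon2^{\N\times\N}\to\Seq$ with $\ell(F(x))=q$ on $P_3$ and $\ell(F(x))<q$ off $P_3$. If $q$ is left-$\Sigma^0_2$, then $F$ can be taken computable.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) let $s_j:=r(1-x(j))$. For (2) let $n(x)\le\infty$ be the number of initial rows of $x$ that are eventually zero, and let $\theta(x):=q(1-2^{-n(x)})$. Then $r<\theta(x)$ iff, for some $n\ge1$, the first $n$ rows are eventually zero and $r/(1-2^{-n})<q$. Apply Lemma~\ref{lem:liminf}, relative to $q$ if necessary.
\end{proof}

\section{Lowering the Fourier dimension}\label{sec:holes}

Ekstr\"om, Persson and Schmeling \cite[Lem.~6, Ex.~7 and 8]{EPS} bounded the Fourier dimension from above by deleting periodic families of intervals. We show that suitably sized periodic holes lower the Fourier dimension of an arbitrary closed set to a prescribed value.

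For $\bs\in\Seq$ and integers $j,J>4d$ define
\begin{gather*}
\sigma_j:=\max\{s_j,1/j\},\qquad R_j:=2^{j^2},\qquad N_j:=R_j^{1-\sigma_j/(2d)},\\
C_J(\bs):=\R^d\setminus\bigcup_{j\ge J}\bigcup_{m\in\Z^d}B(m/N_j,1/R_j).
\end{gather*}
A negative name of $C_J(\bs)$ is computable from $J$ and $\bs$. When $j$ is fixed we drop it and put $\eps:=N/R$, so that $\eps^d=R^{-\sigma/2}$ and $\eps<1/4$. For $\psi\in C_c^\infty(\R^d)$ let $\psi_j(x):=\sum_m\psi(R(x-m/N))$. Expanding $\psi_j$ in a Fourier series gives
\begin{equation}\label{eq:poisson}
\wh{\psi_j\mu}(\xi)=\eps^d\sum_{k\in\Z^d}\wh\psi(\eps k)\,\wh\mu(\xi-Nk).
\end{equation}

\begin{lemma}\label{lem:holesupper}
$\fd(C_J(\bs))\le\ell(\bs)$.
\end{lemma}
\begin{proof}
Let $\nu$ be a probability measure on $C_J(\bs)$ with $\|\nu\|_u<\infty$, where $u\le d$. Take $\psi$ supported in $B(0,1)$ with integral $1$. For $j\ge J$ we have $\psi_j\nu=0$, so \eqref{eq:poisson} at $\xi=0$ yields
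\[ 1\le\sum_{k\ne0}|\wh\psi(\eps k)||\wh\nu(-Nk)|\lesssim R^{-u/2}\sum_{k\ne0}\jb{\eps k}^{-d-1}|\eps k|^{-u/2}\lesssim R^{-u/2}\eps^{-d}=R_j^{(\sigma_j-u)/2}, \]
with constants independent of $j$. Hence $u\le\liminf_j\sigma_j=\ell(\bs)$.
\end{proof}

Fix a smooth $h\colon\R^d\to[0,1]$ equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Since $\eps<1/4$, its periodization $h_j$ takes values in $[0,1]$. It equals $1$ on the holes of level $j$.

\begin{lemma}\label{lem:holesestimate}
For $0\le u\le d$ we have, with a constant depending only on $d$ and $h$,
\[ |\wh{h_j\mu}(\xi)|\lesssim\|\mu\|_u\max\{R_j,|\xi|\}^{-\min\{u,\sigma_j\}/2}. \]
\end{lemma}
\begin{proof}
Assume $\|\mu\|_u=1$ and let $T:=\max\{R,|\xi|\}$. Since $\eps^d\sum_k|\wh h(\eps k)|\lesssim1$, the terms of \eqref{eq:poisson} with $|\xi-Nk|\ge T/2$ contribute $\lesssim T^{-u/2}$. The other terms satisfy $|\wh h(\eps k)|\lesssim(R/T)^d$: this is trivial if $T=R$, and otherwise $|\eps k|\ge T/(2R)$. There are $O(1)$ indices with $|\xi-Nk|<N$. Grouping the rest in dyadic annuli, we find
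\[ \sum_{|\xi-Nk|<T/2}\jb{\xi-Nk}^{-u/2}\lesssim1+(T/N)^dT^{-u/2}. \]
These terms therefore contribute $\lesssim R^{-\sigma/2}(R/T)^d+T^{-u/2}\le T^{-\sigma/2}+T^{-u/2}$.
\end{proof}

\begin{theorem}\label{thm:holes}
Let $\mu\ne0$ be a compactly supported measure with $\|\mu\|_u<\infty$, where $0<u\le d$. There is $J$ such that, for every $\bs\in\Seq$, the set $A:=\spt\mu\cap C_J(\bs)$ satisfies $\mu(A)>0$ and
\[ \min\{u,\ell(\bs)\}\le\fd(A)\le\ell(\bs). \]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:holesestimate}, $\int h_j\,d\mu\lesssim\|\mu\|_u2^{-\min\{uj^2,j\}/2}$ uniformly in $\bs$. So we can choose $J$, independent of $\bs$, with $\sum_{j\ge J}\int h_j\,d\mu<\mu(\R^d)$. The measures $\mu_j:=\prod_{J\le i<j}(1-h_i)\,\mu$ decrease to a nonzero measure $\nu\le\mu$ on $A$. In particular $\mu(A)>0$.

Let $0\le v<w<\min\{u,\ell(\bs)\}$ and take $n\ge J$ with $\sigma_j\ge w$ for all $j\ge n$. By (F2), $\|\mu_n\|_w<\infty$. For $j\ge n$, Lemma~\ref{lem:holesestimate} gives
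\[ \|h_j\mu_j\|_w\le C\|\mu_j\|_w,\qquad\|h_j\mu_j\|_v\le CR_j^{-(w-v)/2}\|\mu_j\|_w, \]
with $C$ independent of $j$. As $\mu_j-\mu_{j+1}=h_j\mu_j$, it follows that
\[ \|\nu-\mu_n\|_v\le C\|\mu_n\|_w\sum_{j\ge n}(1+C)^{j-n}2^{-j^2(w-v)/2}<\infty. \]
This proves the lower bound. The upper bound is Lemma~\ref{lem:holesupper}.
\end{proof}

\begin{corollary}\label{cor:holes}
If $X$ is closed and $0\le c<\fd(X)$, there is $J$ such that $\fd(X\cap C_J(\bs))=\ell(\bs)$ whenever $\ell(\bs)\le c$.
\end{corollary}
\begin{proof}
Use Lemma~\ref{lem:holesupper}, and Theorem~\ref{thm:holes} for a measure on $X$ and some $u>c$.
\end{proof}

Applying the theorem to a smooth density and the zero sequence, we fix $J$ such that $C_*:=[0,1]^d\cap C_J(\mathbf 0)$ has positive Lebesgue measure. This set is co-c.e.\ and has Fourier dimension $0$.

\section{Subsets with prescribed dimensions}\label{sec:thinning}

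To lower the Hausdorff dimension we follow the scheme of \cite{Kau81}: a measure is repeatedly multiplied by smooth functions that have small support and hardly change its Fourier transform. Our factors are random, in the spirit of fractal percolation (see \cite{SS}). A cube survives with a probability that is a power of its mass, and this avoids any regularity assumption on the measure.

We use two inequalities, valid for $r\ge2$. Let $Z$ be a finite sum of independent centered complex random variables, each bounded by $M$, with total variance at most $M^2$. By Rosenthal's inequality \cite{Ros},
\begin{equation}\label{eq:moment}
\E|Z|^r\le C_rM^r.
\end{equation}
If $\tau$ is a signed measure supported in a compact set $K$, then
\begin{equation}\label{eq:sup}
\|\tau\|_v^r\le C_{K,v,r}\int\jb\xi^{rv/2}|\wh\tau(\xi)|^r\,d\xi.
\end{equation}
To see this, write $\wh\tau=\wh\tau*\wh\chi$ with $\chi\in C_c^\infty$ equal to $1$ on $K$, and use $\jb\xi\le\jb\eta\jb{\xi-\eta}$ and H\"older's inequality.

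For a closed dyadic cube $Q$, let $nQ$ be its concentric dilate by the factor $n$. Let $\chi_Q$ be a smooth function with values in $[0,1]$, equal to $1$ on $Q$ and supported in the interior of $2Q$, obtained by translating and rescaling a fixed function.

\begin{lemma}\label{lem:square}
Let $0\le u<d$ and let $Q_i$ be finitely many distinct dyadic cubes of side $\delta\le1$. Suppose that $\phi_i$ is smooth, is supported in $2Q_i$, and satisfies $|\partial^\alpha\phi_i|\le C\delta^{-|\alpha|}$ for $|\alpha|\le d$. Then, with a constant depending only on $d,u,C$,
\[ \sum_i|\wh{\phi_i\mu}(\xi)|^2\lesssim\|\mu\|_u^2\max\{\jb\xi,1/\delta\}^{-u}. \]
\end{lemma}
\begin{proof}
By duality it suffices to bound $|\wh{F\mu}(\xi)|^2$ for $F=\sum c_i\phi_i$ with $\sum|c_i|^2=1$. Bounded overlap and Plancherel's theorem give $\int|\wh F(\eta)|^2\jb{\delta\eta}^{2d}d\eta\lesssim\delta^d$. By the Cauchy--Schwarz inequality,
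\[ |\wh{F\mu}(\xi)|^2=|\wh F*\wh\mu(\xi)|^2\lesssim\|\mu\|_u^2\int\delta^d\jb{\delta\eta}^{-2d}\jb{\xi-\eta}^{-u}\,d\eta. \]
Let $W:=\max\{\jb\xi,1/\delta\}$. The region $|\xi-\eta|\ge W/4$ contributes $\lesssim W^{-u}$ to the integral. In the remaining region $\jb{\delta\eta}\ge\delta W/4$: this is clear if $W\le2/\delta$, and otherwise $|\xi|>W/2$. So that region contributes $\lesssim\delta^d(\delta W)^{-2d}W^{d-u}\le W^{-u}$.
\end{proof}

\begin{lemma}\label{lem:thinning}
Let $\mu\ne0$ be a measure with compact support $K$ and $\|\mu\|_u<\infty$, where $0<u<d$. Let $b>\hd(K)$, $0<\lambda\le1$, $0\le v<\lambda u$ and $\eps>0$. There is a non-negative $f\in C_c^\infty(\R^d)$ such that
\[ \|f\mu-\mu\|_v<\eps\qquad\text{and}\qquad\kappa^{\lambda b}(\spt f)<\eps. \]
\end{lemma}
\begin{proof}
We may assume $\mu(K)=1$. Let $\gamma\in(0,1)$ be small; no constant below depends on $\gamma$. Cover $K$ by distinct dyadic cubes $Q_1,\dots,Q_n$ with sides $\delta_1\ge\dots\ge\delta_n$ and $\sum\delta_i^b\le\gamma$. As in Harvey and Polking \cite{HP}, put
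\[ \phi_i:=\chi_{Q_i}\prod_{j<i}(1-\chi_{Q_j}), \]
so that $\sum\phi_i=1$ on $K$. Each point lies in $O(1)$ of the cubes $2Q_j$ of any given size. Hence $\sum_{j\le i}|\partial^\alpha\chi_{Q_j}|\lesssim\delta_i^{-|\alpha|}$ for $\alpha\ne0$, and the Leibniz rule gives $|\partial^\alpha\phi_i|\lesssim\delta_i^{-|\alpha|}$.

Let $m_i:=\int\phi_i\,d\mu$ and $a_i(\xi):=\wh{\phi_i\mu}(\xi)$, and discard the indices with $m_i=0$. Then $|a_i|\le m_i$ and $\sum m_i=1$. Fix $w\in(v,\lambda u)$ and let $T=T(\xi):=\max\{\jb\xi,\gamma^{-1/b}\}$. Summing Lemma~\ref{lem:square} over the dyadic sides $\delta\le\gamma^{1/b}$, we obtain
\[ \sum_i|a_i(\xi)|^2\lesssim T^{-u}\log(2T)\lesssim T^{-w/\lambda}. \]

Put $p_i:=m_i^{1-\lambda}$. Let the $Y_i$ be independent, with $Y_i=1/p_i$ with probability $p_i$ and $Y_i=0$ otherwise, and let $f:=\sum Y_i\phi_i$. The Fourier transform of $f\mu-\mu$ is $\sum(Y_i-1)a_i$. Its terms are centered and bounded by $|a_i|/p_i\le|a_i|^\lambda\lesssim T^{-w/2}$. By H\"older's inequality, its variance is at most
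\[ \sum_i\frac{|a_i|^2}{p_i}\le\sum_i|a_i|^{2\lambda}m_i^{1-\lambda}\le\Big(\sum_i|a_i|^2\Big)^\lambda\lesssim T^{-w}. \]
Choose $r\ge2$ with $r(w-v)>2d$. By \eqref{eq:moment} and \eqref{eq:sup},
\[ \E\|f\mu-\mu\|_v^r\lesssim\int T(\xi)^{-r(w-v)/2}\,d\xi, \]
which tends to $0$ with $\gamma$. Finally, the cubes $2Q_i$ with $Y_i\ne0$ cover $\spt f$, so
\[ \E\,\kappa^{\lambda b}(\spt f)\lesssim\sum_im_i^{1-\lambda}\delta_i^{\lambda b}\le\gamma^\lambda. \]
For small $\gamma$, Markov's inequality shows that both requirements hold together with positive probability.
\end{proof}

\begin{theorem}\label{thm:subsets}
Let $X\subset\R^d$ be closed, with $a:=\fd(X)$ and $b:=\hd(X)>0$. If $0\le t\le b$ and $0\le s\le at/b$, there is a closed $B\subset X$ with $\fd(B)=s$ and $\hd(B)=t$. In particular, a closed Salem set has closed Salem subsets of all smaller dimensions.
\end{theorem}
\begin{proof}
We may assume $t>0$. We first find a closed $B'\subset X$ with $\fd(B')=s$ and $\hd(B')\le t$. If $s=0$ take $B'=\emptyset$. Otherwise let $\lambda:=t/b$ and $0<v<s$. Choose $u<a$ with $v<\lambda u$, and a compactly supported probability measure $\mu_0$ on $X$ with $\|\mu_0\|_u<\infty$. By Lemma~\ref{lem:thinning} and (F2) we can recursively choose $\mu_{j+1}=f_j\mu_j$ with
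\[ \|\mu_{j+1}-\mu_j\|_v<2^{-j-2},\qquad\kappa^{\lambda(b+2^{-j})}(\spt f_j)<2^{-j}. \]
All these measures have mass at least $1/2$. By (F5) and (F6), their limit $\nu\ne0$ has $\|\nu\|_v<\infty$ and $\hd(\spt\nu)\le t$. Theorem~\ref{thm:holes}, for a sequence with lower limit $s$, gives a compact subset of $\spt\nu$ with Fourier dimension in $[v,s]$. Letting $v\to s$ and applying Lemma~\ref{lem:local}(2), we obtain $B'$.

Next let $0<t'<t$, and use (F4) to take a compact $K\subset X$ with $0<\mathcal H^{t'}(K)<\infty$. By Fubini's theorem, $\int\mathcal H^{t'}(K\cap(C_*+z))\,dz>0$. So some $K\cap(C_*+z)$ has Hausdorff dimension $t'$, and its Fourier dimension is $0$. Letting $t'\to t$, Lemma~\ref{lem:local}(2) and (F3) give a closed $B''\subset X$ with $\hd(B'')=t$ and $\fd(B'')=0$. Take $B:=B'\cup B''$.
\end{proof}

The slope $a/b$ cannot be improved for any $a$ and $b$.

\begin{theorem}\label{thm:sharp}
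Let $0\le a\le b\le d$ with $b>0$. There is a compact $X\subset\R^d$ with $\fd(X)=a$ and $\hd(X)=b$ such that $\fd(B)\le\frac ab\hd(B)$ for all closed $B\subset X$.
\end{theorem}
\begin{proof}
Let $c:=a/b$. If $c\in\{0,1\}$, any compact set with the given dimensions works, and Theorem~\ref{thm:subsets} provides one inside the cube. Let $0<c<1$. It suffices to build a compact $A$ with $\fd(A)\ge cd$ and $\fd(B)\le c\hd(B)$ for all closed $B\subset A$. Indeed, $A$ then has dimensions $cd$ and $d$, and Theorem~\ref{thm:subsets} gives $X\subset A$.

\emph{The construction.} For $k\ge3$ let $L_k:=2^{2k/c}$. Choose smooth $1$-periodic functions $G_k$ of mean zero such that $-1\le G_k\le8k^{-2}$, $G_k=-1$ on $[-k^{-2},k^{-2}]$, and $|G_k^{(n)}|\le C_nk^{2n}$ for all $n$. For each dyadic $Q\subset[0,1]^d$ of side $2^{-k}$, pick $\theta_Q\in[0,1]$ and $\omega_Q\in[L_k,2L_k]^d$ uniformly at random, all choices being independent. Let $\phi_Q$ be a rescaled smooth cutoff with values in $[0,1]$, equal to $1$ on $2Q$ and supported in the interior of $3Q$. Put
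\[ g_Q(x):=\phi_Q(x)\,G_k(\omega_Q\cdot x+\theta_Q). \]
Split the cubes of each generation $k$ into $3^d$ classes, within each of which the $\phi_Q$ have disjoint supports. Start from a smooth probability density supported in $[0,1]^d$ and run through the classes in order of generation. At each step multiply the current density $\rho$ by $1+\sum_Qg_Q$, where $Q$ ranges over the class.

All the densities are non-negative. They are uniformly bounded because $\sum k^{-2}<\infty$. Since $L_k$ grows geometrically, the Leibniz rule shows that during generation $k$ their derivatives of order $n$ are $O_n((k^2L_k)^n)$.

\emph{The lower bound.} Consider a step in generation $k$, with increment $\tau:=\rho\sum_Qg_Q$, and condition on the earlier steps. The variables
\[ \wh{\rho g_Q}(\xi)=\sum_{m\ne0}\wh{G_k}(m)e^{2\pi im\theta_Q}\,\wh{\rho\phi_Q}(\xi-m\omega_Q) \]
are independent, centered and $O(2^{-kd})$. Averaging first over $\theta_Q$ and then over $\omega_Q$, Plancherel's theorem gives
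\[ \E|\wh{\rho g_Q}(\xi)|^2\le L_k^{-d}\int|\rho\phi_Q|^2\lesssim L_k^{-d}2^{-kd}. \]
The total variance is thus $\lesssim L_k^{-d}\le2^{-2kd}$. By \eqref{eq:moment}, $\E|\wh\tau(\xi)|^r\lesssim2^{-kdr}=L_k^{-cdr/2}$.

Given $0\le v<cd$, choose $\eta>0$ with $(1+\eta)v<cd$, and then $r\ge2$ with $(1+\eta)(rv/2+d)-cdr/2\le-1$. In \eqref{eq:sup}, use the moment bound for $|\xi|\le L_k^{1+\eta}$. For larger $\xi$ use $|\wh\tau(\xi)|\lesssim(k^2L_k/|\xi|)^n$ with $n$ large. We get $\E\|\tau\|_v^r\lesssim L_k^{-1}$. Hence, almost surely, the norms $\|\tau\|_v$ of the increments are summable for every $v<cd$. By (F6) the densities converge to a measure $\mu$ with $\|\mu\|_v<\infty$ for all $v<cd$. The total masses form a bounded martingale of mean $1$, so we can fix such an outcome with $\mu\ne0$. Then $A:=\spt\mu$ has $\fd(A)\ge cd$.

\emph{The upper bound.} Let $\nu$ be a probability measure on a closed $B\subset A$ with $\|\nu\|_u<\infty$, where $u<d$, and let $Q$ be a cube of generation $k$. The function $\psi(y):=k^2\max\{0,1-k^2\dist(y,\Z)\}$ has mean $1$, and its Fourier coefficients are non-negative with sum $k^2$. The factor $1+g_Q$ vanishes on the open set where $\chi_Q(x)\psi(\omega_Q\cdot x+\theta_Q)>0$, so $A$ misses this set. Integrating this product against $\nu$, expanding $\psi$, and applying Lemma~\ref{lem:square} to the single cube $Q$, we get
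\[ \nu(Q)\le\int\chi_Q\,d\nu\le k^2\sup_{m\ne0}|\wh{\chi_Q\nu}(m\omega_Q)|\lesssim k^2L_k^{-u/2}=k^22^{-ku/c}. \]
By the mass distribution principle, $\hd(B)\ge u/c$.
\end{proof}

\section{The effective complexity in the Euclidean space}\label{sec:euclid}

For smooth densities the conclusion of Lemma~\ref{lem:thinning} is semidecidable. We can therefore compute Salem sets by exhaustive search, with no need for effective constants.

\begin{proposition}\label{prop:salem}
From $\bt\in\Seq$ one can compute a negative name of a closed Salem set $S(\bt)\subset[0,1]^d$ of dimension $\ell(\bt)$.
\end{proposition}
\begin{proof}
Fix a smooth $\beta\ge0$ with integral $1$ and support $\overline B(0,1)$, computable together with its derivatives. Let $\mathcal D$ consist of the finite sums $\sum_ic_i\beta((x-x_i)/r_i)$ with $x_i\in\Q^d$ and positive rational $c_i,r_i$. Let $g\ne0$ be a finite product of elements of $\mathcal D$, and let $v,w,\eps$ be rationals with $0\le v<\min\{w,d\}$ and $\eps>0$. We claim that we can compute $f\in\mathcal D$ with
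\begin{equation}\label{eq:search}
\|fg-g\|_v<\eps,\qquad\kappa^w(\spt f)<\eps.
\end{equation}

Choose $\lambda\in(0,1]$ with $v<\lambda d<w$. Lemma~\ref{lem:thinning}, with $b=w/\lambda$ and $u$ close to $d$, gives a non-negative solution of \eqref{eq:search} in $C_c^\infty$. By mollifying it with a dilate of $\beta$ and taking Riemann sums, we approximate it in the $C^d$ norm by elements of $\mathcal D$ supported arbitrarily close to its support. Thus \eqref{eq:search} has a solution in $\mathcal D$. The number $\|fg-g\|_v$ is computable, since the Fourier transform is computable and integration by parts gives an effective bound $O(|\xi|^{-d})$ at infinity. The second condition is c.e., since it asks for a finite cover of finitely many closed rational balls by open rational balls. A search now proves the claim.

Start with $g_0\in\mathcal D$ of integral $1$ supported in $[0,1]^d$. Let $g_{j+1}:=f_jg_j$, where $f_j$ solves \eqref{eq:search} for
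\[ g=g_j,\qquad v=\max\{0,t_j-2^{-j}\},\qquad w=t_j+2^{-j},\qquad\eps=2^{-j-2}. \]
Every $g_j$ has integral at least $1/2$. Put $S(\bt):=[0,1]^d\cap\bigcap_j\spt f_j$. By (F5), $\hd(S(\bt))\le\ell(\bt)$. By (F6), the $g_j$ converge to a nonzero measure $\nu$ on $S(\bt)$ with $\|\nu\|_v<\infty$ for all $v<\ell(\bt)$.
\end{proof}

\begin{theorem}\label{thm:realization}
There is a computable $\Phi\colon\Seq\times\Seq\to\hK([0,1]^d)$ such that
\[ \fd(\Phi(\bs,\bt))=\min\{\ell(\bs),\ell(\bt)\},\qquad\hd(\Phi(\bs,\bt))=\ell(\bt). \]
Conversely, from a negative name of a closed $A\subset\R^d$ one can compute $\bs,\bt\in\Seq$ with $\ell(\bs)=\fd(A)$ and $\ell(\bt)=\hd(A)$.
\end{theorem}
\begin{proof}
Let $\tau_J$ be the positive homothety of $[0,1]^d$ onto $[2^{-2J-1},2^{-2J}]^d$. We can compute a negative name of
\[ A:=\{0\}\cup\bigcup_{J>4d}\tau_J\big(S(\bt)\cap C_J(\bs)\big). \]
By (F3) and Lemma~\ref{lem:holesupper}, its dimensions are at most the required ones. If $0<u<\ell(\bt)$, then by Theorem~\ref{thm:holes} and (F1) one of the pieces has Fourier dimension at least $\min\{u,\ell(\bs)\}$ and Hausdorff dimension at least $u$. So we can take $\Phi(\bs,\bt):=A^*$, using Lemma~\ref{lem:completion} inside the cube. The converse follows from Lemma~\ref{lem:completion}, Theorem~\ref{thm:upper} and Lemma~\ref{lem:liminf}.
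\end{proof}

Thus any condition on the pair of dimensions, read on names of closed sets, is computably equivalent to the corresponding condition on two lower limits. Taking computable inputs gives the following.

\begin{corollary}\label{cor:values}
The pairs $(\fd(A),\hd(A))$, for $A\subset[0,1]^d$ computable and closed, are exactly the pairs of left-$\Sigma^0_2$ reals $0\le s\le t\le d$. No further pair arises from co-c.e.\ closed subsets of $\R^d$.
\end{corollary}

We state the analysis of the thresholds in a form that also applies to other ambient sets.

\begin{proposition}\label{prop:thresholds}
Let $X$ be closed and let $c\in(0,d]$ be rational. Suppose that a computable $\Psi\colon\Seq\to\hF(X)$ satisfies $\dim(\Psi(\bs))=\ell(\bs)$ whenever $\ell(\bs)\le c$. For $0\le p<c$ and $0<q\le c$ let
\[ \mathcal A_p:=\{A\in\hF(X):\dim(A)>p\},\qquad\mathcal B_q:=\{A\in\hF(X):\dim(A)\ge q\}. \]
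\begin{enumerate}
\item $\mathcal A_p$ is $\Sigma^0_2$-hard. It is $\Sigma^0_2$ iff $p$ is right-$\Sigma^0_2$.
\item $\mathcal B_q$ is $\Pi^0_3$ iff $q$ is left-$\Sigma^0_3$.
\item If $q$ is left-$\Sigma^0_2$ then $\mathcal B_q$ is $\Pi^0_3$-complete. Otherwise it is not even $\Pi^0_2$-hard.
\end{enumerate}
\end{proposition}
\begin{proof}
Composing $\Psi$ with the maps of Corollary~\ref{cor:reductions} gives both hardness statements. The upper bounds follow from Theorem~\ref{thm:upper} and the equivalences
\[ A\in\mathcal A_p\iff(\exists r)(r>p\land\dim(A)>r),\qquad A\in\mathcal B_q\iff(\forall r)(r\ge q\lor\dim(A)>r), \]
where $r$ ranges over $\Q\cap[0,d]$. Applying $\Psi$ to constant sequences reduces $\{r\in\Q\cap[0,c]:r>p\}$ to $\mathcal A_p$ and $\{r\in\Q\cap[0,c]:r\ge q\}$ to $\mathcal B_q$. This gives the converse implications in (1) and (2).

Finally, suppose that a computable $f$ reduces $2^\N\setminus Q_2$ to $\mathcal B_q$. By Theorem~\ref{thm:upper} we can write $\{x:\dim(f(x))>r\}=\bigcup_nD_{r,n}$ with uniformly $\Pi^0_1$ sets $D_{r,n}\subset2^\N$. If $r<q$, this union is comeager, so some $D_{r,n}$ contains a cylinder. Conversely, if some $D_{r,n}$ contains a cylinder, it contains a point $x\in Q_2$, and $r<\dim(f(x))<q$. Inclusion of a given cylinder in $D_{r,n}$ is a $\Pi^0_1$ condition. Hence $q$ is left-$\Sigma^0_2$.
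\end{proof}

\begin{theorem}\label{thm:euclid}
Let $X$ be $[0,1]^d$ or $\R^d$. For both dimensions, statements (1)--(3) of Proposition~\ref{prop:thresholds} hold for all $p\in[0,d)$ and all $q\in(0,d]$. Moreover, the family of closed Salem subsets of $X$ of dimension exactly $q$ is $\Pi^0_3$-complete iff $q$ is left-$\Sigma^0_2$.
\end{theorem}
\begin{proof}
Apply the proposition with $c=d$ and $\Psi(\bs):=\Phi(\bs,\bs)$. The last family is defined by
\[ \fd(A)\ge q\ \land\ (\forall r\in\Q)(\hd(A)>r\rightarrow r<q). \]
If $q$ is left-$\Sigma^0_2$, this is $\Pi^0_3$. It is then $\Pi^0_3$-hard by Corollary~\ref{cor:reductions}(2), because all values of $\Psi$ are Salem. Conversely, a $\Pi^0_3$-hard family has a computable member, so $q$ is left-$\Sigma^0_2$ by Corollary~\ref{cor:values}.
\end{proof}

All the reductions take values in $\hK([0,1]^d)$, so the theorem also holds in the hyperspace of compact subsets of $\R^d$. Statement (1) shows that, for an arbitrary fixed $p$, the membership in $\Sigma^0_2$ asserted in \cite[Thm.~6.11]{MV2} has to be read relative to $p$.

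\section{The complexity inside an arbitrary closed set}\label{sec:ambient}

\subsection{The boldface classification}

\begin{theorem}\label{thm:bold}
Let $X\subset\R^d$ be closed. For either dimension there is a continuous $\Psi\colon\Seq\to\hF(X)$ with $\dim(\Psi(\bs))=\min\{\ell(\bs),\dim(X)\}$. Consequently:
\begin{itemize}
\item $\{A\in\hF(X):\dim(A)>p\}$ is $\bSigma^0_2$-complete for $0\le p<\dim(X)$;
\item $\{A\in\hF(X):\dim(A)\ge q\}$ is $\bPi^0_3$-complete for $0<q\le\dim(X)$.
\end{itemize}
\end{theorem}
\begin{proof}
We may assume $\dim(X)>0$. If some compact subset of $X$ has dimension $\dim(X)$, let $z$ be a full point of it and put $X_n:=X\cap\overline B(z,2^{-n})$. Otherwise put $X_n:=X\setminus B(0,n)$. In both cases $\dim(X_n)=\dim(X)$, and $Z:=\bigcap_nX_n$ has at most one point.

Let $(r_n)_n$ list the rationals in $(0,\dim(X))$. By (F3) and Theorem~\ref{thm:subsets} there are compact $A_n\subset X_n$ with $\dim(A_n)=r_n$. Let $z_n$ be a full point of $A_n$. Given $\bs$, let $k_n\le\infty$ be the number of $j$ with $s_j\le r_n$, and define
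\[ A(\bs):=Z\cup\bigcup_n\big(A_n\cap\overline B(z_n,2^{-k_n})\big). \]
A point lies outside $A(\bs)$ iff, for some $n$, it lies outside $X_n$ and outside the pieces of index less than $n$. Each radius $2^{-k_n}$ is computably approximated from above using $\bs$. So $A(\bs)$ is closed, and a negative name for it is computable from $\bs$ and a fixed oracle. By Lemma~\ref{lem:completion}, $\Psi(\bs):=A(\bs)^*$ is continuous.

The $n$-th piece has dimension at most $r_n$, with equality if $r_n<\ell(\bs)$, and it is a singleton if $r_n>\ell(\bs)$. By (F3), $\Psi(\bs)$ has the stated dimension. Completeness follows from Corollary~\ref{cor:reductions} and Theorem~\ref{thm:upper}.
\end{proof}

\begin{theorem}\label{thm:salem}
Let $X\subset\R^d$ be closed. The family of Salem sets in $\hF(X)$ is
\begin{enumerate}
\item all of $\hF(X)$, if $\hd(X)=0$;
\item $\bPi^0_2$-complete, if $\hd(X)>0$ and $X$ has no closed Salem subset of positive dimension;
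\item $\bPi^0_3$-complete, otherwise.
\end{enumerate}
For all $0<a<b\le d$, both (2) and (3) occur among the compact sets with $\fd(X)=a$ and $\hd(X)=b$.
\end{theorem}
\begin{proof}
Case (1) is clear. In case (2) the family is $\{A:\hd(A)=0\}$, and Theorem~\ref{thm:bold} applies with $p=0$. In case (3) let $S\subset X$ be closed and Salem of dimension $q>0$. As in \cite{MV1}, we pin the Hausdorff dimension by adding a fixed set. By Theorem~\ref{thm:subsets} there is a closed $K\subset S$ with $\fd(K)=0$ and $\hd(K)=q$. Let $\Psi$ be given by Theorem~\ref{thm:bold} for $S$ and $\fd$. The map $\bs\mapsto\Psi(\bs)\cup K$ is continuous, and its value is Salem iff $\ell(\bs)\ge q$. Now use Corollary~\ref{cor:reductions}(2) and Theorem~\ref{thm:upper}.

If $0<a<b$, the set of Theorem~\ref{thm:sharp} falls under (2). Its union with a compact Salem set of dimension $a$ falls under (3).
\end{proof}

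\subsection{Computable ambient sets}

The proof of Theorem~\ref{thm:bold} uses an oracle for the sets $A_n$ and their full points. For the Fourier dimension the oracle can be avoided, since the holes of Section~\ref{sec:holes} depend on $X$ only through the integer $J$.

\begin{theorem}\label{thm:light}
Let $X\subset\R^d$ be a computable closed set. For the Fourier dimension, statements (1)--(3) of Proposition~\ref{prop:thresholds} hold for all $0\le p<\fd(X)$ and $0<q<\fd(X)$.
\end{theorem}
\begin{proof}
Fix a rational $c$ with $\max\{p,q\}<c<\fd(X)$ and take $J$ from Corollary~\ref{cor:holes}. By Lemma~\ref{lem:completion}, the map $\Psi(\bs):=(X\cap C_J(\bs))^*$ is computable. It satisfies the hypothesis of Proposition~\ref{prop:thresholds}.
\end{proof}

We now show that the restrictions in this theorem are needed.

\begin{lemma}\label{lem:nothard}
Let $\mathcal A\subset\hF(X)$ and let $P$ be compact. Suppose that a computable $A\in\hF(X)$ belongs to $\mathcal A$ iff it meets $P$. Then $\mathcal A$ is neither $\Sigma^0_2$-hard nor $\Pi^0_2$-hard.
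\end{lemma}
\begin{proof}
If $f\colon2^\N\to\hF(X)$ is computable, then $f^{-1}(\mathcal A)$ has the same computable points as the closed set $\{x:f(x)\cap P\ne\emptyset\}$. Both $Q_2$ and its complement contain a dense set of computable points, so neither equals $f^{-1}(\mathcal A)$.
\end{proof}

\begin{proposition}\label{prop:hausdorff}
There is a computable compact $X\subset[0,1]^d$ of positive Lebesgue measure such that no family $\{A\in\hK(X):\hd(A)>p\}$ or $\{A\in\hK(X):\hd(A)\ge q\}$ is $\Sigma^0_2$-hard or $\Pi^0_2$-hard. The same is true of the family of Salem sets in $\hK(X)$.
\end{proposition}
\begin{proof}
We use two classical facts on Martin-L\"of randomness \cite{DH}: there is a universal test, and a co-c.e.\ compact null set contains no random point. Removing a sufficiently high level of a universal test from $C_*$ leaves a co-c.e.\ compact set $P$ of positive measure, all of whose points are random. Let $X:=P^*$, formed inside the cube. A computable closed $A\subset X$ is countable if it misses $P$, and has positive measure if it meets $P$. So Lemma~\ref{lem:nothard} applies for $0\le p<d$ and $0<q\le d$. Since $\fd(X)=0$, the Salem sets form the complement of $\{A:\hd(A)>0\}$.
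\end{proof}

\begin{proposition}\label{prop:endpoint}
There is a computable compact $X\subset[0,1]$ with $\fd(X)=1$ such that $\{A\in\hK(X):\fd(A)\ge1\}$ is not $\Pi^0_2$-hard.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:salem} there are uniformly co-c.e.\ closed Salem sets $S_n\subset[0,1]$ of dimension $1-2^{-n}$. Write $S_n$ effectively as a decreasing intersection of finite unions $S_n[k]$ of closed rational intervals. Let $(U_e)_e$ list the effectively open subsets of $\R$, with increasing finite approximations $U_e[k]$. Let $I^-$ and $I^+$ denote the left and right closed thirds of an interval $I$.

We run a finite injury construction on non-degenerate closed rational intervals $I_n$ with $I_{n+1}\subset I_n^+$. Initially $I_0=[0,1]$ and $I_{n+1}=I_n^+$. At stage $k$, let $Y_k$ be the union of $I_k$ and, for $n<k$, the affine copy of $S_n[k]$ in $I_n^-$. Then look for the least $e\le k$ such that $I_e\not\subset U_e[k]$ and $U_e[k]$ meets the interior of $Y_k\cap I_e$. If there is one, shrink $I_e$ to an interval contained in $U_e[k]\cap Y_k\cap I_e$, and reset $I_{n+1}:=I_n^+$ for $n\ge e$. In either case $Y_{k+1}\subset Y_k$.

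Once the smaller indices have stopped acting, $e$ acts at most once. So each $I_n$ reaches a final value, and the final intervals shrink to a point $z$. The co-c.e.\ set $Y:=\bigcap_kY_k$ consists of $z$ and a copy of $S_n$ in each final $I_n^-$. Thus $\fd(Y\cap I_e)=1$ for all $e$. Let $X:=Y^*$, formed inside $[0,1]$.

A closed $A\subset X$ that misses $z$ misses some $I_n$, and so has dimension less than $1$. Suppose that $A=\R\setminus U_e$ contains $z$. Then the final $I_e$ is not contained in $U_e$. Hence, for all large $k$, $U_e[k]$ misses the interior of $Y_k\cap I_e$, and so meets $Y\cap I_e$ in a finite set. It follows that $A$ contains all but countably many points of $Y\cap I_e$, and $\fd(A)=1$. Apply Lemma~\ref{lem:nothard} with $P=\{z\}$.
\end{proof}

\section{The Weihrauch degree inside a closed set}\label{sec:weihrauch}

Let $\mathsf{lim}^{[2]}$ be the twofold compositional product of the limit operator. It is Weihrauch equivalent to deciding membership in $Q_2$ for countably many sequences at once. Pauly and Fouch\'e \cite{PF} showed that this is the degree of $\hd$ on the closed subsets of $[0,1]$. By \cite[Thm.~7.2]{MV2}, it is the degree of both dimensions on $\hF(\R^d)$. On smaller ambient sets the two dimensions behave differently.

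\begin{theorem}
For every computable closed $X\subset\R^d$ with $\fd(X)>0$, the map $\fd\colon\hF(X)\to\R$ is Weihrauch equivalent to $\mathsf{lim}^{[2]}$. The corresponding statement for $\hd$ is false.
\end{theorem}
\begin{proof}
The reduction to $\mathsf{lim}^{[2]}$ is inherited from $\hF(\R^d)$. For the converse, fix a rational $0<c<\fd(X)$ and take $\Psi$ as in the proof of Theorem~\ref{thm:light}. Given $x_0,x_1,\ldots\in2^\N$, put
\[ \theta:=c\sum_{i\,:\,x_i\in Q_2}3^{-i-1}. \]
The relation $r<\theta$ is $\Sigma^0_2$. By Lemma~\ref{lem:liminf} and $\Psi$, we can compute a closed subset of $X$ of Fourier dimension $\theta$. The ternary digits of $\theta/c$ lie in $\{0,1\}$, so they are computable from $\theta$, and they tell which $x_i$ belong to $Q_2$.

For the set $X$ of Proposition~\ref{prop:hausdorff} we have $\hd(X)=d$, but $\hd$ takes only the values $0$ and $d$ on computable elements of $\hK(X)$. Since $\mathsf{lim}^{[2]}$ has a computable instance with no computable solution, it does not reduce to this map.
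\end{proof}

\end{document}
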